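\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sT}{{\mathcal{T}}}
\newcommand{\sX}{{\mathcal{X}}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Foliated boundaries and the Levi-flat Plateau problem]
{Foliated boundaries and the Levi-flat Plateau problem in arbitrary codimension}
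\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Harvey-Lawson theorem, Levi-flat Plateau problem, Hartogs-Bochner,
CR singularity, foliation cycle}
\subjclass[2020]{32V25 (Primary), 32V40, 32C30 (Secondary)}

\begin{document}

\begin{abstract}
Let $M \subset \C^N$ be a compact smooth submanifold that is foliated, outside
a finite set, by oriented maximally complex CR orbits of dimension at least
three. The leaves need not be compact, and no convexity is assumed. We prove
that, for any invariant transverse measure of finite mass, almost every leaf
bounds a complex manifold with integer multiplicities. These fillings add up to
a current of finite mass whose boundary is the foliation cycle. This extends
the Harvey-Lawson theorem to foliations, and it solves the Levi-flat Plateau
problem for measured boundaries, in the sense of currents, in every
codimension. When $M$ lies in a strongly convex hypersurface we also obtain a
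Hartogs-Bochner theorem: smooth CR functions on $M$ extend holomorphically to
almost every filling.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Suppose a compact smooth submanifold $M \subset \C^N$ bounds a Levi-flat
manifold whose leaves have complex dimension $n \geq 2$. Outside the CR
singularities, where a leaf is tangent to $M$, the boundaries of the leaves
foliate $M$. These boundaries are \emph{maximally complex}, that is, they have
real dimension $2n-1$ and CR dimension $n-1$. The Levi-flat Plateau problem
asks for the converse. Given such a foliation of $M$, can we fill in its
leaves?

For a single compact leaf the answer is the theorem of
Harvey-Lawson~\cite{HL}: \emph{A compact oriented maximally complex submanifold
of $\C^N$ of dimension at least three bounds a holomorphic chain.}
Chirka~\cite[\S 19]{Chirka} proved a version in the complement of a
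polynomially convex compact set. For families of leaves, most of the work
concerns real codimension two. Dolbeault-Tomassini-Zaitsev~\cite{DTZ} filled
spheres with two elliptic CR singularities, and Dolbeault~\cite{Dolbeault}
allowed certain hyperbolic points. Fang-Huang-Yin-Zhou~\cite{FHYZ} proved that
the filling of such a sphere is smooth when the sphere lies in a strongly
pseudoconvex boundary. Our starting point is the paper of
Lebl-Noell-Ravisankar~\cite{LNR}, who proved a Hartogs-Bochner theorem for
real-analytic boundaries in $\C^n \times \R$ and used it to fill their CR
images. See \cite{LNR2} for the regularity of that solution,
Sarkis~\cite{Sarkis} for several real parameters, and Fang-Huang~\cite{FH} for
the local problem at a CR singularity.

In all of these global results the leaves are compact or lie in the level sets
of a global parameter. In general there is no such parameter, even in
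codimension two. If $a$ is irrational, then
\begin{equation} \label{eq:example}
\abs{z_1} = \abs{z_2}^a, \qquad (\log \abs{z_2})^2 + \abs{z_3}^2 = 1
\end{equation}
defines a compact submanifold of $\C^3$ in which every CR orbit is a dense copy
of $\R \times S^2$. Such a leaf does not define a current, and its filling has
infinitely many sheets over $\C^2$. The symmetric functions on which the proof
of Harvey and Lawson rests do not exist.

We are thus led to ask: \emph{Do noncompact leaves bound?} We prove that almost
all of them do, with respect to any invariant transverse measure. The result
holds for smooth $M$, with any number of parameters and in any codimension.

Let us fix the setting. Throughout, $n \geq 2$, smooth means $C^\infty$, and
$\Sigma \subset \C^N$ is a compact polynomially convex set, possibly empty,
that holds the singularities. Let $M \subset \C^N \setminus \Sigma$ be a smooth
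embedded submanifold such that $M \cup \Sigma$ is compact. Let $\sF$ be a
smooth oriented foliation of $M$ with leaves of dimension $2n-1$. We call $\sF$
\emph{maximally complex} if for every $q \in M$,
\begin{equation} \label{eq:maxcomplex}
\Pi_q := T_q\sF + i\,T_q\sF \ \text{ has complex dimension $n$,}
\qquad \text{and} \qquad \Pi_q \not\subset T_qM .
\end{equation}
The second condition is automatic if $M$ has CR dimension $n-1$, and also if
$M$ lies in a strongly pseudoconvex hypersurface.

An \emph{invariant transverse measure} $\nu$ is a family of locally finite
measures on the transversals of $\sF$ that is preserved by holonomy.
Integrating first over plaques and then against $\nu$ defines the
\emph{foliation cycle} $C_\nu$, a closed current of dimension $2n-1$ in
$\C^N \setminus \Sigma$, see \cite{Sullivan}. A compact leaf gives such a
measure. So does any leaf of subexponential growth with compact closure in
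$M$, see \cite{Plante}. In \eqref{eq:example} one is given by
$d \arg z_1 - a \, d \arg z_2$.

The fillings live in the following spaces. Fix an open ball
$B \supset M \cup \Sigma$, and let $\sG$ be the set of germs of
$n$-dimensional complex submanifolds at points of $B$. With the sheaf topology,
$\sG$ is a Hausdorff complex manifold immersed in $B$. We say that a germ lies
\emph{over} its base point. We will see that each leaf $L$ locally bounds a
complex manifold, and that these local pieces all belong to one component
$X_L$ of $\sG$. Thus $X_L$ is their full analytic continuation in $B$. The
germs in $X_L$ that contain a germ of $L$ form a real hypersurface $L^*$, and
the rest of $L$ lies in the ideal boundary of $X_L$. The \emph{positive side}
of $L^*$ is the one that induces the orientation of $L$. Let $\sX$ be the
disjoint union of all the $X_L$. We will also see that $\nu$ extends to a
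transverse measure for this family, so that $2n$-forms can be integrated over
$\sX$.

\begin{thm} \label{thm:main}
Let $\sF$ be a maximally complex foliation of $M$, and let $\nu$ be an
invariant transverse measure. Then there is a Borel function
$m \colon \sX \to \Z$, equal to zero over $\Sigma$ and over the complement of
the polynomial hull of $M \cup \Sigma$, with the following properties.
\begin{enumerate}[(i)]
\item For $\nu$-almost every leaf $L$, over $\C^N \setminus \Sigma$ the
function $m$ is locally constant on $X_L \setminus L^*$, and it is larger by
one on the positive side of $L^*$ than on the other side.
\item The formula $T(\Phi) = \int_{\sX} m \, \Phi$ defines a current of locally
finite mass in $\C^N \setminus \Sigma$, and the boundary of $T$ is $C_\nu$.
\item The positive currents defined in the same way by $\max(m,0)$ and
$\max(-m,0)$ are closed outside $M \cup \Sigma$.
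\end{enumerate}
\end{thm}

The second theorem says that each individual filling has no boundary other than
its leaf, and that $m$ is a winding number. Let $\pi \colon \C^N \to \C^n$ be
an orthogonal projection, and let $X_L^\pi \subset X_L$ and
$\sX^\pi \subset \sX$ consist of the germs that $\pi$ maps biholomorphically.
Fix a unit vector $\xi \in \C^n$. The \emph{ray} from $x \in X_L^\pi$ is the
maximal lift to $X_L^\pi$ of the half-line $\pi(x) + s\xi$, $s \geq 0$. The ray
\emph{meets $L$ at $q$} if it crosses $L^*$ over $q$, or if it ends by tending
to $q$ inside one of the local complex manifolds bounded by $L$. A meeting is
\emph{transverse} if $\xi$ and $\pi(T_qL)$ span $\C^n$ over $\R$. It then has a
sign, given by the orientation of $\R\xi \oplus \pi(T_qL)$. We write $\mass$
for the mass of a current and $\sH^j$ for Hausdorff measure.

\begin{thm} \label{thm:winding}
In Theorem~\ref{thm:main}, suppose that $\sH^{2n-1}(\Sigma) = 0$ and
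$\mass(C_\nu) < \infty$. Fix $\pi$ and $\xi$. Then for $\nu$-almost every $L$
and almost every $x \in X_L^\pi$, the ray from $x$ meets $L$ finitely often and
transversely, and $m(x)$ is the sum of the signs of the meetings. Furthermore,
\begin{equation} \label{eq:mass}
\mass(T) \leq \binom{N}{n} \operatorname{diam}(B) \, \mass(C_\nu) ,
\end{equation}
and the boundary of $T$ is $C_\nu$ in all of $\C^N$.
\end{thm}

If $M$ is a single compact leaf, then the currents in (iii) are holomorphic
chains by King's theorem~\cite{King}, and we recover the existence theorem of
Harvey and Lawson for smooth boundaries. In codimension two we obtain the
following solution of the Plateau problem. The submanifolds in \cite{LNR}
correspond to exact forms $\theta$.

\begin{cor}
Let $M \subset \C^{n+1}$, $n \geq 2$, be a compact oriented smooth submanifold
of real codimension two with finitely many complex points. Let $\theta$ be a
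smooth closed real one-form on $M$ that, at all other points, is nonzero and
annihilates the complex tangent space. Then
$\Phi \mapsto \int_M \theta \wedge \Phi$ is the boundary of a current of finite
mass, made up as above of complex hypersurfaces that fill the leaves of
$\theta$.
\end{cor}

Indeed, take $\Sigma$ to be the set of complex points and $\nu = \abs{\theta}$.
No nondegeneracy is required at the CR singularities.

Under a convexity assumption the multiplicities disappear, and CR functions
extend to the fillings.

\begin{thm} \label{thm:HB}
In Theorem~\ref{thm:main}, suppose that $M \cup \Sigma \subset \partial D$,
where $D \subset\subset B$ is a smooth strongly convex domain. Orient each leaf
$L$ as the boundary of its local fillings in $D$, and let $Y_L$ be the
component of the part of $X_L$ over $D$ that contains them. Then for
$\nu$-almost every $L$, the function $m$ is the characteristic function of
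$Y_L$.

If $f \in C^\infty(M)$ is CR on the leaves, then for $\nu$-almost every $L$
there is a holomorphic function $F$ on $Y_L$ with boundary values $f$ on $L$,
and $\abs{F} \leq \sup_M \abs{f}$.
\end{thm}

Some remarks on the statements are in order. The boundary of a current of
bidimension $(n,n)$ is maximally complex, so that condition is necessary. For
$n=1$ it is vacuous and the theorems fail, as most closed curves bound no
complex curve. Next, we cannot expect the fillings to be analytic varieties,
even locally. Let $A \subset \mathbb{P}^{N-1}$ be a simple abelian surface. A
real three-dimensional subtorus of $A$ is foliated by dense complex lines, and
we let $M$ be its preimage in the unit sphere of $\C^N$. The filling of a leaf
is the punctured cone over one of these lines, and it is dense in a cone of
real dimension five.

Two questions are left open. We do not know whether the leaves bound when there
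is no invariant measure. We also do not prove that the fillings depend smoothly
on the leaf away from $M$.

The proof uses no integral formula. We cut off the constant function near the
leaves and solve a $\db$-equation on $\sX$ with Dirichlet conditions at the
ideal boundary. This is the idea of Ehrenpreis's proof of the Hartogs
theorem~\cite{Ehrenpreis}. The solution is integer valued and square
integrable, so its support has finite volume. Deriving finiteness from $L^2$
estimates is in the spirit of Napier-Ramachandran~\cite{NR}. The data are not
square integrable on any one noncompact leaf, but they are square integrable on
$\sX$, and this is where $\nu$ enters. Integration against a transverse measure
follows Connes~\cite{Connes}. Related $L^2$ estimates appear in
Gromov-Henkin-Shubin~\cite{GHS} and Berndtsson-Sibony~\cite{BS}.

We proceed as follows. In section~\ref{section:collars} we construct the local
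fillings. In section~\ref{section:integration} we define the integral over
$\sX$, and in section~\ref{section:dbar} we solve the $\db$-equation there.
Theorems~\ref{thm:main} and \ref{thm:winding} are proved in
section~\ref{section:filling}, and Theorem~\ref{thm:HB} in
section~\ref{section:HB}.


\section{Local extension and collars} \label{section:collars}

Fix a smooth plurisubharmonic function $\psi \geq 0$ on $\C^N$ that vanishes
exactly on $\Sigma$ and is strictly plurisubharmonic elsewhere, see
\cite[Theorem 1.3.8]{Stout}. If $\Sigma$ is empty, take $\psi = 1+\norm{z}^2$.

Let $k$ be the codimension of $\sF$ in $M$, and let $q \in M$. Take a complex
affine map $\zeta \colon \C^N \to \C^n$ whose differential is injective on
$\Pi_q$, and a submersion $t$ to $\R^k$ that defines $\sF$ near $q$, both
vanishing at $q$. Then $(\zeta,t)$ maps a neighborhood of $q$ in $M$
diffeomorphically onto a hypersurface $S \subset \C^n \times \R^k$. After a
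rotation, $S$ is given by
\begin{equation}
\Im \zeta_n = h(\zeta', \Re \zeta_n, t), \qquad \zeta = (\zeta',\zeta_n),
\end{equation}
where $h(\cdot,\cdot,0)$ vanishes to second order at the origin. Write
$\Omega^+$ and $\Omega^-$ for the sides above and below $S$, and $S_t$ and
$\Omega^\pm_t$ for the slices. The inverse map $Z \colon S \to \C^N$ is CR on
each $S_t$.

A \emph{collar} is a smooth submanifold with boundary
$H \subset B \setminus \Sigma$ of dimension $2n+k$, with $\partial H$ open in
$M$, together with a submersion $t \colon H \to \R^k$ that defines $\sF$ on
$\partial H$ and whose fibers are complex manifolds with boundary. Its
\emph{sign} is $+1$ if the fibers induce the given orientation on the leaves,
and $-1$ if they induce the opposite one.

The fiber through $q \in \partial H$ is tangent to $\Pi_q$. Hence near $q$ a
collar is parametrized by a smooth extension of $Z$ to one side of $S$ that is
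holomorphic in $\zeta$. Conversely, every such extension is an immersion at the
origin, because $\Pi_q \not\subset T_qM$, and so it defines a collar. The side
determines the sign. By boundary uniqueness, two collars of the same sign
coincide near a common boundary point. Two extensions of $Z$ to opposite sides
have the same Taylor series along $S$. Therefore two collars of opposite signs
fit together to a smooth family of complex manifolds that contain the plaques
of $\sF$ as hypersurfaces.

We use the following theorem of Tr\'epreau~\cite{Trepreau}: \emph{If a smooth
real hypersurface through $0 \in \C^n$ contains no germ of a complex
hypersurface at $0$, then it has a side $\Omega$ with the following property.
For every neighborhood $V$ of $0$ there is a ball about $0$ to which all
holomorphic functions on $V \cap \Omega$ extend.} We combine it with
propagation along complex hypersurfaces~\cite{HT} and the maximum principle.
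For a compact hypersurface this combination is due to
J\"oricke~\cite{Joricke}.

\begin{prop} \label{prop:collars}
Let $f \in C^\infty(M)$ be CR on the leaves. Every point of $M$ lies on the
boundary of a collar to which $f$ extends smoothly, and holomorphically on the
fibers. In the setting of Theorem~\ref{thm:HB}, the interior of the collar may
be taken in $D$.
\end{prop}

\begin{proof}
Call $q \in M$ \emph{good} if such a collar exists at $q$. Work in the
coordinates above and put $G = (Z,f)$. Extend $G$ smoothly to a neighborhood of
the origin so that $\db_\zeta G$ vanishes to infinite order on $S$. The form
equal to $\db_\zeta G$ on $\Omega^+$ and to zero elsewhere is smooth and
$\db_\zeta$-closed. Near the origin it is $\db_\zeta W$ for a smooth $W$. The
maps $G^+ = G-W$ and $G^- = -W$ are holomorphic in $\zeta$ on $\Omega^+$ and
$\Omega^-$ respectively, and $G = G^+ - G^-$ on $S$. Thus $G$ extends to
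$\Omega^+$ near a point of $S$ if and only if $G^-$ extends across $S$ there,
smoothly and holomorphically in $\zeta$. The same holds with the signs
reversed.

\textbf{Case 1:} $S_0$ contains no complex hypersurface through $0$.

Suppose the side given by Tr\'epreau's theorem is $\Omega_0^-$. Take a small
$V$, and let $V'$ be the corresponding ball. Fix $\epsilon > 0$ much smaller
than its radius. For all small $t$, the translate of $V \cap \Omega_0^-$ by
$(0,-i\epsilon)$ lies in $\Omega_t^-$. So $G^-(\cdot,t)$ extends to the
translate of $V'$, which is a fixed neighborhood of $0$. Holomorphic extension
is a continuous linear operator, and hence the result is smooth in $t$.
Therefore $q$ is good.

\textbf{Case 2:} $S_0$ contains a complex hypersurface through $0$.

This hypersurface is smooth. After a holomorphic change of $\zeta$ it is
$\{ \zeta_n = 0 \}$, and for some $r > 0$ we have
$\abs{h(\zeta',\Re \zeta_n,0)} \leq \abs{\Re \zeta_n}$ when
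$\norm{\zeta} \leq 2r$. Suppose a point $(a,0) \in S_0$ with $\norm{a} < r/2$
is good, so that, say, $G^-$ extends across $S$ there. Then there is an
$r' \in (0,r/2)$ such that for small $\epsilon$, and then for small $t$, the
map $G^-(\cdot,t)$ is holomorphic on
\begin{equation}
\{ \norm{\zeta'-a} < r, \ \abs{\zeta_n + i\epsilon} < \epsilon/4 \}
\cup
\{ \norm{\zeta'-a} < r', \ \abs{\zeta_n + i\epsilon} < r' \} .
\end{equation}
It extends to the logarithmically convex hull of this Reinhardt domain. Over
$\norm{\zeta'-a} < r/2$, that hull contains the discs about $-i\epsilon$ of
radius $(\epsilon/4)^{1-\vartheta} (r')^{\vartheta}$, where $\vartheta > 0$
does not depend on $\epsilon$. For small $\epsilon$ the hull contains $0$, and
as in Case 1 the point $q$ is good.

Consequently, every point that is not good lies on a complex manifold of
dimension $n-1 \geq 1$ consisting of such points. The union of all these points
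with $\Sigma$ is compact. If there were any, $\psi$ would attain a positive
maximum on them, contradicting strict plurisubharmonicity.

Finally, if $M \subset \partial D$, then the leaves are strongly pseudoconvex.
Holomorphic functions extend from the pseudoconcave side of $S_0$, so Case 1
gives a collar over the pseudoconvex side. Near $q$ it is swept out by analytic
discs attached to $M$, and hence its interior lies in $D$.
\end{proof}

For a leaf $L$ and $q \in L$, the fibers through $q$ of all collars determine
the same component of $\sG$. This component is locally constant in $q$, and so
depends only on $L$. It is the manifold $X_L$ of the introduction. Being a
connected Riemannian manifold, it is second countable.


\section{Integration over the continued leaves} \label{section:integration}

Fix $f$ as in Proposition~\ref{prop:collars}. The main case is $f=1$. Cover $M$
by open sets $V_j \subset\subset B \setminus \Sigma$, locally finite in
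$\C^N \setminus \Sigma$, and choose collars $H_j$ that are closed in $V_j$,
with $\partial H_j = M \cap V_j$. Let $\epsilon_j$ be the sign of $H_j$ and let
$f_j$ be the extension of $f$. We take each $H_j$ relatively compact in a
larger collar to which $f$ extends. We also take it to be a product of a half
ball with a ball $\sT_j \subset \R^k$ of parameters. Choose
$\rho_j \in C_c^\infty(V_j)$ with $\rho_j \geq 0$, $\sum \rho_j \leq 1$, and
$\sum \rho_j = 1$ near $M$.

Let $\sT$ be the disjoint union of the $\sT_j$. For $t \in \sT_j$, let $P_t$ be
the interior of the corresponding fiber of $H_j$. Write $t \in L$ if the
boundary of this fiber lies in $L$, and then put $X_t = X_L$. Write $t \sim t'$
if $t$ and $t'$ are in the same leaf. We regard $P_t$ as an open subset of
$X_t$. For fixed $j$ these sets are disjoint.

\begin{lemma} \label{lem:plaques}
Suppose $x \in X_L$ lies over $q \in V_j$ and is a limit of points of the sets
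$P_t$, where $t \in \sT_j$ and $t \in L$. Then only one of these sets meets a
small neighborhood of $x$. Either it contains $x$, or $x \in L^*$ and near $x$
this set is the side of $L^*$ of sign $\epsilon_j$.
\end{lemma}

\begin{proof}
Let $x_l \in P_{t_l}$ tend to $x$. Then $q \in H_j$, the $t_l$ tend to
$t_0 = t(q)$, and the germ $x$ is tangent at $q$ to the fiber of $H_j$. So near
$x$ the manifold $X_L$ is the graph of a holomorphic map $g$ over a small box
in $\C^n$. Over this box, the fibers of $H_j$ near $q$ are graphs of maps $g_t$
defined on the whole box or on one connected side of $S_t$. By the identity
theorem $g_{t_l} = g$ for large $l$, and in the limit $g_{t_0} = g$. Distinct
fibers are disjoint, so $t_l = t_0$ for large $l$. The two alternatives
correspond to $q \notin M$ and $q \in M$.
\end{proof}

By boundary uniqueness, the hypothesis holds at every point of $L^*$ over
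$V_j$. It follows that $L^*$ is a closed smooth hypersurface in the part of
$X_L$ over $\C^N \setminus \Sigma$.

A germ in $\sG$ is described by its base point and by the Taylor coefficients
of a graph over a coordinate plane. This makes $\sG$ a standard Borel space.
Analytic continuation along a given chain of balls with rational centers and
radii is a Borel operation, and countably many chains suffice. Hence
$\{ (t,x) : x \in X_t \}$ is a Borel subset of $\sT \times \sG$. We call a
function or form on $\sX$ \emph{Borel} if its lift to this set is Borel.
Forms on $\sX$ are always Borel, and their smoothness and their derivatives are
understood along the $X_L$.

\begin{prop} \label{prop:integral}
There is a unique integral of nonnegative $2n$-forms over $\sX$ with the
following property. If $\Theta_t \geq 0$ is a Borel family of $2n$-forms on the
$X_t$, and $\Theta = \sum_{t \in L} \Theta_t$ on each $X_L$, then
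\begin{equation} \label{eq:unfold}
\int_{\sX} \Theta = \int_{\sT} \left( \int_{X_t} \Theta_t \right) d\nu(t) .
\end{equation}
\end{prop}

\begin{proof}
A component of $\sG$ contains only countably many disjoint nonempty open sets.
So for each germ $x$, only countably many $t$ satisfy $x \in X_t$. By the
Lusin-Novikov theorem~\cite[Theorem 18.10]{Kechris}, we can enumerate these $t$
by Borel functions of $x$. Let $\sigma(t,x) = 1$ if $t$ is the first member of
its leaf in this enumeration, and let $\sigma(t,x) = 0$ otherwise. Then
$\sum_{t \in L} \sigma(t,\cdot) = 1$ on $X_L$, and \eqref{eq:unfold} forces the
definition
\begin{equation}
\int_{\sX} \Theta =
\int_{\sT} \left( \int_{X_t} \sigma(t,\cdot) \, \Theta \right) d\nu(t) .
\end{equation}
The relation $\sim$ is a countable union of graphs of holonomy maps, and these
maps preserve $\nu$. Therefore every Borel function $G \geq 0$ satisfies
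\begin{equation}
\int_{\sT} \sum_{t' \sim t} G(t,t') \, d\nu(t) =
\int_{\sT} \sum_{t' \sim t} G(t',t) \, d\nu(t) .
\end{equation}
Taking $G(t,t') = \int_{X_t} \sigma(t,\cdot) \, \Theta_{t'}$ gives
\eqref{eq:unfold}.
\end{proof}

Applying \eqref{eq:unfold} to the union of two families of collars shows that
the integral does not depend on our choices. The formula also shows that a
Borel subset of $\sX$ is null if and only if it is null in almost every $X_L$.
Let $\omega$ be the Euclidean K\"ahler form on the $X_L$ and $dV$ its volume
form. Unless stated otherwise, $L^2$ refers to $\omega$ and to the integral
over $\sX$.

A \emph{box} is a smooth embedding of $\Delta \times \sT'$ in
$B \setminus \Sigma$, where $\Delta \subset \C^n$ is a ball and $\sT'$ is open
in some $\sT_j$, that maps each $\Delta \times \{t\}$ biholomorphically onto an
open subset of $X_t$. We regard a box as a subset of $\sX$. By
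\eqref{eq:unfold}, an integral over a box is an iterated integral over $\Delta$
and $\sT'$. As in Lemma~\ref{lem:plaques}, a smooth function with compact
support in a box remains smooth when extended by zero.

Call a smooth form $\alpha$ \emph{tame} if $\alpha$ and $\db\alpha$ are bounded
and $\alpha$ vanishes outside a finite union of compact subsets of boxes. If
$\alpha$ is a tame $(0,p)$-form, and $\gamma$ is an $(n,n-p-1)$-form with
$\gamma$ and $\db\gamma$ in $L^2$, then
\begin{equation} \label{eq:stokes}
\int_{\sX} \db (\alpha \wedge \gamma) = 0 .
\end{equation}
Indeed, take cutoff functions $\kappa_l$ in the boxes, equal to one on the
compact subsets. Each term of
$\alpha = \sum_l \kappa_l \prod_{l'<l} (1-\kappa_{l'}) \alpha$ is supported in
one box, where we apply Stokes' theorem on $\Delta$.

We can now write down the data for the $\db$-equation. On each $X_L$ let
\begin{equation} \label{eq:chi}
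\chi = \sum_j \ \sum_{t \in \sT_j, \ t \in L}
\epsilon_j \, \rho_j \, f_j \, \one_{P_t} .
\end{equation}

\begin{lemma} \label{lem:chi}
Over $\C^N \setminus \Sigma$, the function $\chi$ is smooth on
$X_L \setminus L^*$, its jump across $L^*$ is $f$, and $v = \db\chi$ extends
smoothly across $L^*$. The support of $v$ lies in a union $K$ of boxes, each
relatively compact in a larger box, with only finitely many meeting any compact
subset of $\C^N \setminus \Sigma$. If $f=1$, then $\chi$ is integer valued
outside $K$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:plaques} over a small neighborhood of a point
$q \notin \Sigma$. Only those $j$ with $q \in H_j \cap \supp \rho_j$ contribute
there. If $q \notin M$, then each of these $H_j$ is a box near $q$, and there
is nothing more to prove.

Suppose $q \in M$, so that $\sum \rho_j = 1$ near $q$. If the relevant collars
all have the same sign $\epsilon$, then they coincide near $q$, and so do the
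$f_j$. Thus $\chi = \epsilon f_j$ on the collar and $\chi = 0$ elsewhere. In
particular $v = 0$. If both signs occur, then the collars fit together to a
box, on which the $f_j$ give one holomorphic function $\tilde{f}$. Let $\rho$
be the sum of the $\rho_j$ with $\epsilon_j = 1$. Then $\chi = \rho \tilde{f}$
on the positive side, and $\chi = (\rho-1)\tilde{f}$ on the negative side. So
$v = \tilde{f} \, \db\rho$ in the box, and $\chi = 0$ outside it. A locally
finite cover by such neighborhoods produces $K$.
\end{proof}

Away from the collars we know nothing about the geometry of $\sX$. What we can
use there are translations. Fix an orthogonal projection $\pi$. Each $X_L^\pi$
is either empty or the complement of a proper analytic subset of $X_L$. It is a
Riemann domain over $\C^n$. Let $d\lambda$ be the pullback of the Euclidean
volume form, and let $\delta(x)$ be the radius of the largest ball about $x$ in
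this Riemann domain. The graphs that make up $X_L^\pi$ are bounded, so by the
Cauchy estimates all their derivatives are uniformly bounded on
$\{ \delta \geq a \}$ for each $a > 0$. For $b \in \C^n$, let $x+b$ be the
endpoint of the lift from $x$ of the segment from $\pi(x)$ to $\pi(x)+b$. We
set $g(x+b) = 0$ if there is no such lift.

\begin{lemma} \label{lem:translate}
For every Borel function $g \geq 0$ on $\sX^\pi$,
\begin{equation}
\int_{\sX^\pi} g(x+b) \, d\lambda \leq \int_{\sX^\pi} g \, d\lambda ,
\end{equation}
with equality if $g$ vanishes on $\{ \delta \leq \norm{b} \}$.
\end{lemma}

\begin{proof}
On each $X_L^\pi$ the map $x \mapsto x+b$ is injective where defined, it
preserves $d\lambda$, and its image contains $\{ \delta > \norm{b} \}$. Apply
\eqref{eq:unfold} to $\Theta_t = \sigma(t,x+b) \, g(x+b) \, d\lambda$.
\end{proof}

Let $J_a$ denote convolution with a standard radial mollifier of radius $a$. By
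the lemma it is a contraction in $L^1(d\lambda)$ and in $L^2(d\lambda)$. Since
$J_a g \to g$ almost everywhere as $a \to 0$, it also converges in
$L^2(d\lambda)$. A \emph{test form} is a smooth form on $\sX^\pi$ that vanishes
on some set $\{ \delta \leq a \}$, and whose coefficients in the coordinates
$\pi$ have all their derivatives in $L^2(d\lambda)$. We record three
consequences of the lemma.

\begin{enumerate}[(A)]
\item \emph{Test forms can be integrated by parts.} Suppose $g$ is smooth and
vanishes on $\{ \delta \leq a \}$, and $g$ and its directional derivative
$\partial_b g$ are integrable. For small $b$,
\begin{equation}
0 = \int \bigl( g(x+b) - g(x) \bigr) d\lambda
= \int_0^1 \int \partial_b g(x+sb) \, d\lambda \, ds
= \int \partial_b g \, d\lambda .
\end{equation}

\item \emph{A form in $L^2$ is locally square integrable on almost every $X_L$.
For such forms, $\db\gamma = \beta$ holds on almost every $X_L^\pi$ if and only
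if it holds when paired with all test forms.} The first claim follows because
$J_a$ is bounded in $L^1$ and the sets $X_L^\pi$ for the coordinate projections
cover $X_L$. For the second, by (A) each condition is equivalent to
$\db J_a \gamma = J_a \beta$ on $\{ \delta > 2a \}$ for a sequence $a \to 0$.

\item \emph{The Friedrichs lemma holds.} Let $P$ be a first order operator
whose coefficients have bounded derivatives near the support of
$g \in L^2(d\lambda)$, and let $\delta$ be bounded below there. Then
$(PJ_a - J_aP)g \to 0$ in $L^2(d\lambda)$. Indeed, the commutator has a kernel
of size $O(a^{-2n})$ supported within distance $a$, so it is bounded uniformly
in $a$. It tends to zero on mollified functions, and these are dense.
\end{enumerate}


\section{Solving the $\db$-equation} \label{section:dbar}

The next lemma is the estimate of H\"ormander and Demailly on $\sX$. It does
not follow from the estimate on the individual $X_L$, as a form in $L^2$ is
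usually square integrable on none of them. The proof, however, carries over.

\begin{lemma} \label{lem:hormander}
Let $U$ be $B$ or $B \cap \{ \psi < c \}$, let $\varphi$ be a smooth
plurisubharmonic function on $\C^N$, and let $1 \leq p \leq n$. On the part of
$\sX$ over $U$, every $\db$-closed $(n,p)$-form $\beta \in L^2$ equals
$\db\gamma$ for a form $\gamma$ with
\begin{equation}
\int \abs{\gamma}^2 e^{-\varphi} \, dV \leq
C \int \abs{\beta}^2 e^{-\varphi} \, dV .
\end{equation}
The constant $C$ depends only on $B$.
\end{lemma}

\begin{proof}
We may treat Borel unions of leaves separately. So assume that for one
coordinate projection $\pi$, every $X_L^\pi$ is nonempty. In this proof,
$\delta$ is the boundary distance in the part of $X_L^\pi$ over $U$.
Statements (A)--(C) are not affected. This Riemann domain is a union of
components of a plurisubharmonic sublevel set in the domain of existence of a
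germ of a holomorphic map. Hence it is pseudoconvex, that is, $-\log \delta$ is
plurisubharmonic, see \cite[Chapter 2]{JP}.

For $a > 0$, the function $s_a = J_a(-\log\delta)$ is smooth and
plurisubharmonic on $\{ \delta > a \}$, and $s_a \geq -\log\delta$. The sets
\begin{equation}
W_a = \{ s_a < -\log 2a \} \subset \{ \delta > 2a \}
\end{equation}
increase to the whole Riemann domain as $a \to 0$. On $W_a$ put
\begin{equation}
r = -\log ( -\log 2a - s_a ), \qquad
\omega_\epsilon = \omega + \epsilon \, i \partial\db r .
\end{equation}
Since $i \partial\db r \geq i \partial r \wedge \db r$, the form
$\omega_\epsilon$ is K\"ahler and $dr$ is bounded in this metric. On each set
$\{ r \leq R \}$, the functions $r$ and $\varphi$ and the coefficients of
$\omega_\epsilon$ and of its inverse are bounded with all their derivatives.

Use the metric $\omega_\epsilon$ and the weight $e^{-\varphi - \norm{z}^2}$ on
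$W_a$. Let $A_\epsilon > 0$ be the curvature operator of this weight on
$(n,p)$-forms. The Bochner-Kodaira-Nakano formula is a pointwise identity of
differential operators. By (A) it gives
\begin{equation} \label{eq:BKN}
\norm{\db g}^2 + \norm{\db^* g}^2 \geq ( A_\epsilon g , g )
\end{equation}
for test forms $g$ supported in some $\{ r \leq R \}$. These forms are dense,
in the graph norm, among all $g$ with $g$, $\db g$, and $\db^* g$ square
integrable. To see this, first multiply by $\eta(r/R)$, where $\eta$ is a
cutoff function equal to one near zero. Its differential is $O(1/R)$. Then
mollify and use (C). Thus \eqref{eq:BKN} holds for all such $g$.

The rest of the argument uses only Hilbert space duality and pointwise
inequalities, exactly as in \cite[Chapter VIII, Theorems 4.5 and
6.1]{Demailly}. From \eqref{eq:BKN} we obtain a solution on $W_a$ whose squared
norm is at most $(A_\epsilon^{-1}\beta,\beta)$. For forms of type $(n,p)$, this
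integral and the norms decrease when the metric increases
\cite[Chapter VIII, Lemma 6.3]{Demailly}. So the integral is at most
$C \int \abs{\beta}^2 e^{-\varphi} dV$. Taking weak limits as $\epsilon \to 0$
and then as $a \to 0$, we get $\gamma$ with the required bound. By (B) it
solves the equation on almost every $X_L^\pi$. Finally, a $\db$-equation
between locally square integrable forms continues to hold across an analytic
set \cite[Chapter VIII, Lemma 7.3]{Demailly}.
\end{proof}

Let $U \subset \C^N$ be open. An $(n,n-1)$-form $\beta$ on $\sX$ is
\emph{admissible over $U$} if $\beta$ and $\db\beta$ are in $L^2$, and $\beta$
vanishes except over a compact subset of $U$. Let $u$ be a function and $v$ a
$(0,1)$-form, both square integrable over compact subsets of $U$. We say that
$\db_0 u = v$ \emph{over $U$} if
\begin{equation} \label{eq:dirichlet}
\int_{\sX} u \, \db\beta = - \int_{\sX} v \wedge \beta
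\qquad \text{for all $\beta$ admissible over $U$.}
\end{equation}
By (B), this implies $\db u = v$ over $U$ on almost every $X_L$. It says more,
because $\beta$ need not vanish near the ideal boundary of $X_L$. The extra
content is a Dirichlet condition on $u$.

\begin{lemma} \label{lem:vanish}
Let $\varphi$ be a smooth plurisubharmonic function on $\C^N$. If
$\db_0 u = 0$ over $\{ \varphi > 0 \}$, then $u = 0$ over $\{ \varphi > 0 \}$.
\end{lemma}

\begin{proof}
Let $c > 0$, and let $g \in L^2$ be an $(n,n)$-form that vanishes where
$\varphi < 3c$. Solve $\db\beta_\tau = g$ by Lemma~\ref{lem:hormander} with the
weight $e^{-\tau\varphi}$. Then
\begin{equation}
\int_{\{ \varphi \leq 2c \}} \abs{\beta_\tau}^2 \, dV
\leq C e^{-\tau c} \norm{g}^2 .
\end{equation}
Let $\eta$ be a smooth function of $\varphi$ that is zero for $\varphi \leq c$
and one for $\varphi \geq 2c$. The form $\eta\beta_\tau$ is admissible, so
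$\int u g = - \int u \, \db\eta \wedge \beta_\tau$. The right hand side tends
to zero as $\tau \to \infty$.
\end{proof}

The following proposition is the Hartogs phenomenon on $\sX$.

\begin{prop} \label{prop:hartogs}
Let $v$ be the form of Lemma~\ref{lem:chi}. There is a unique function $u$ with
$\db_0 u = v$ over $\C^N \setminus \Sigma$.
\end{prop}

\begin{proof}
Fix $c > 0$. Let $v_c$ be $v$ multiplied by a smooth function of $\psi$ that is
zero near $\psi = 0$ and one for $\psi \geq c$. Then $v_c$ is tame, and
$\db v_c = 0$ where $\psi > c$. Let $\beta$ be admissible over
$\{ \psi > 3c \}$. We claim that
\begin{equation} \label{eq:apriori}
\left\lvert \int_{\sX} v \wedge \beta \right\rvert \leq C_c \norm{\db\beta} .
\end{equation}

By Lemma~\ref{lem:hormander}, solve $\db\beta_1 = \db\beta$ with
$\norm{\beta_1} \leq C \norm{\db\beta}$. Over $\{ \psi < 3c \}$ the
$(n,n-1)$-form $\beta_1$ is closed. Since $n \geq 2$, the lemma gives
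$\beta_1 = \db\gamma$ there, with $\norm{\gamma} \leq C \norm{\beta_1}$. Let
$\eta$ be a smooth function of $\psi$ that is one for $\psi \leq 2c$ and zero
for $\psi \geq 5c/2$. The form $\beta_2 = \beta_1 - \db(\eta\gamma)$ satisfies
\begin{equation}
\db\beta_2 = \db\beta, \qquad
\norm{\beta_2} \leq C_c \norm{\db\beta}, \qquad
\beta_2 = 0 \ \text{ where } \psi < 2c .
\end{equation}
Thus $\beta - \beta_2$ is closed and vanishes where $\psi < 2c$. Solve
$\db\gamma_\tau = \beta - \beta_2$ with the weight $e^{-\tau\psi}$. As in the
previous proof, $\gamma_\tau \to 0$ in $L^2$ over $\{ \psi \leq c \}$ as
$\tau \to \infty$. By \eqref{eq:stokes},
\begin{equation}
\int_{\sX} v_c \wedge (\beta - \beta_2)
= \int_{\sX} \db v_c \wedge \gamma_\tau \longrightarrow 0 .
\end{equation}
Therefore $\int v \wedge \beta = \int v_c \wedge \beta_2$, and
\eqref{eq:apriori} follows.

By \eqref{eq:apriori} and the Riesz representation theorem, there is a
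$u_c \in L^2$ with $\db_0 u_c = v$ over $\{ \psi > 3c \}$. By
Lemma~\ref{lem:vanish} it is unique there. So the $u_c$ patch together as
$c \to 0$.
\end{proof}


\section{Filling the leaves} \label{section:filling}

Let $u$ be given by Proposition~\ref{prop:hartogs}, and put
\begin{equation} \label{eq:F}
F = \chi - u .
\end{equation}
On almost every $X_L$, over $\C^N \setminus \Sigma$, the function $u$ is
smooth, and $F$ is holomorphic outside $L^*$ with jump $f$ across $L^*$. It
plays the role of the Bochner-Martinelli transform of $f$. If $\eta$ is smooth
with compact support in $\C^N \setminus (M \cup \Sigma)$, then $\eta\chi$ is
tame. So \eqref{eq:stokes} and \eqref{eq:dirichlet} give
\begin{equation} \label{eq:Fclosed}
\db_0 F = 0 \qquad \text{over } \C^N \setminus (M \cup \Sigma) .
\end{equation}
Apply Lemma~\ref{lem:vanish} with $\varphi = \abs{P}^2 - 1$, where $P$ is a
polynomial with $\abs{P} < 1$ on $M \cup \Sigma$. We find that $F$ vanishes
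over the complement of the polynomial hull of $M \cup \Sigma$.

For the rest of this section let $f = 1$.

\begin{lemma} \label{lem:integer}
On almost every $X_L$, the function $F$ is integer valued.
\end{lemma}

\begin{proof}
The function $e^{2\pi i F}$ is continuous across $L^*$, and hence holomorphic.
Fix $c > 0$, and let $Y$ be a component of the part of $X_L$ over
$\{ \psi > c \}$. It is enough to find a nonempty open subset of $Y$ on which
$e^{2\pi i F} = 1$.

Let $b(Y)$ be the supremum of $\psi$ on $K \cap Y$, and let $b(Y) = c$ if this
set is empty. Then $b$ is a locally constant Borel function over
$\{ \psi > c \}$. Let $c' > c$ be rational. If $\beta$ is admissible over
$\{ \psi > c' \}$, then so is $\one_{\{ b < c' \}} \beta$, and $v$ vanishes
wherever the latter form does not. Thus $\db_0 ( \one_{\{ b < c' \}} u ) = 0$
over $\{ \psi > c' \}$. By Lemma~\ref{lem:vanish}, we conclude that $u = 0$ on
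$\{ \psi > b \}$. This set misses $K$, so on it $F = \chi$ is an integer.

It remains to show that $\{ \psi > b \}$ meets $Y$. This is clear if $K \cap Y$
is empty. Otherwise let $x \in K \cap Y$. Only finitely many boxes are
involved. So there are $r, \epsilon > 0$, independent of $x$, and a closed
coordinate ball $\{ \norm{\zeta} \leq r \}$ in $X_L$ centered at $x$ on which
$\psi - \epsilon \norm{\zeta}^2$ is plurisubharmonic. Apply the maximum
principle to this function on the component of
$\{ \psi > c, \ \norm{\zeta} < r \}$ that contains $x$. As $\psi(x) > c$, the
maximum is attained at a point with $\norm{\zeta} = r$ and $\psi > c$. This
point lies in $Y$, and there $\psi \geq \psi(x) + \epsilon r^2$. Now choose $x$
with $\psi(x) > b(Y) - \epsilon r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m = F$, and set $m = 0$ over $\Sigma$, on the $L^*$, and on the
exceptional leaves. We have proved (i) and the claim about the support. Since
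$m$ is an integer,
\begin{equation}
\abs{m} \leq m^2 \leq 2\chi^2 + 2u^2 .
\end{equation}
Hence $m$ is integrable over compact subsets of $\C^N \setminus \Sigma$, and
$T$ has locally finite mass there.

Let $\Phi$ be a smooth $(2n-1)$-form with compact support in
$\C^N \setminus \Sigma$. We must show that $T(d\Phi) = C_\nu(\Phi)$. Both sides
vanish unless $\Phi$ has a component of type $(n,n-1)$ or $(n-1,n)$. As $m$ is
real, we may assume that $\Phi$ has type $(n,n-1)$. By \eqref{eq:unfold} and
Stokes' theorem on the fibers of the collars,
\begin{equation} \label{eq:chiboundary}
\int_{\sX} \chi \, d\Phi = C_\nu(\Phi) - \int_{\sX} v \wedge \Phi .
\end{equation}

The form $\Phi$ need not be admissible, since $\sX$ may have infinite volume.
Let $\kappa_0 \geq 0$ be a finite sum of cutoff functions in boxes, with
$\kappa_0 \geq 1$ on the part of $K$ over $\supp \Phi$. Put
$\kappa = \eta(u^2 + \kappa_0)$, where $\eta$ is zero on $(-\infty,1/4]$ and
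one on $[1/2,\infty)$. Over $\supp \Phi$, the support of $\kappa$ has finite
volume, and $d\kappa$ is bounded because $du = d\chi$. So $\kappa\Phi$ is
admissible. Outside $K$ the function $u$ is an integer. Therefore, over
$\supp \Phi$, we have $\kappa = 1$ near every point where $u$ or $v$ is
nonzero. Now \eqref{eq:dirichlet} for $\kappa\Phi$ reads
$\int u \, d\Phi = - \int v \wedge \Phi$. Subtracting this from
\eqref{eq:chiboundary} proves (ii).

If the support of $\Phi$ also misses $M$, then the forms
$\one_{\{ \pm m > 0 \}} \Phi$ are admissible over
$\C^N \setminus (M \cup \Sigma)$. So (iii) follows from \eqref{eq:Fclosed}.
\end{proof}

We turn to the rays. Fix $\pi$ and $\xi$, and discard the leaves for which
$X_L^\pi$ is empty. Write the ray from $x$ as $x + s\xi$ for $0 \leq s < s(x)$,
and let $d = \operatorname{diam}(B)$. Then $s(x) \leq d$, and $\delta$ tends to
zero at the end of the ray. By Lemma~\ref{lem:translate}, every Borel function
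$g \geq 0$ satisfies
\begin{equation} \label{eq:rays}
\int_{\sX^\pi} \int_0^{s(x)} g(x+s\xi) \, ds \, d\lambda
\leq d \int_{\sX^\pi} g \, d\lambda .
\end{equation}
If $\sH^{2n-1}(\Sigma) = 0$, then almost every real line in the direction $\xi$
misses $\pi(\Sigma)$. So almost every ray stays over a compact subset of
$\C^N \setminus \Sigma$.

\begin{lemma} \label{lem:rayzero}
If $\sH^{2n-1}(\Sigma) = 0$, then $u$ tends to zero at the end of almost every
ray.
\end{lemma}

\begin{proof}
It suffices to prove this for $w = \eta u$, where $\eta$ is a smooth function
on $\C^N$ that vanishes near $\Sigma$. We have $\db_0 w = \db w$ over $\C^N$.
We claim that there are test functions $g_l$ with $g_l \to w$ and
$\db g_l \to \db w$ in $L^2$. Suppose $\Theta$ and $\beta$ are forms in $L^2$
such that $\int g \, \Theta + \int \db g \wedge \beta = 0$ for all test
functions $g$. By (B), $\db\beta = \Theta$ on almost every $X_L^\pi$, and hence
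on almost every $X_L$. So $\beta$ is admissible, and the same identity holds
with $w$ in place of $g$. The claim follows from the Hahn-Banach theorem.

For functions and for $(0,1)$-forms, the $L^2$ norm in the flat metric pulled
back by $\pi$ is at most the norm in the larger metric $\omega$. By (A), the
derivatives $\partial g / \partial \zeta_j$ and
$\partial g / \partial \bar{\zeta}_j$ of a test function have the same norm in
$L^2(d\lambda)$. Therefore $g_l \to w$ and $\partial_\xi g_l \to \partial_\xi w$
in $L^2(d\lambda)$. By \eqref{eq:rays}, a subsequence converges to $w$ in the
Sobolev space $W^{1,2}$ of almost every ray, and hence uniformly on it. Each
$g_l$ vanishes near the end of the ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winding}]
Apply Sard's theorem to the map $(q,s) \mapsto \pi(q) - s\xi$ on
$L \times \R$. It shows that almost every ray has only transverse meetings with
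$L$. At a transverse meeting $\pi$ is injective on $\Pi_q$. By boundary
uniqueness and the uniqueness of lifts, at most one $x \in X_L^\pi$ has a ray
that meets $L$ transversely at a given $q$ at a given time $s$.

Let $\ell(x)$ be the number of transverse meetings of the ray from $x$. For
$t \in \sT_j$, let $\ell_t(x)$ be the sum of $\rho_j(q)$ over those meetings
$q$ that lie in the plaque $L_t$ of $\sF$ with parameter $t$. Then
$\ell = \sum_{t \in L} \ell_t$, and the area formula gives
\begin{equation}
\int_{X_t^\pi} \ell_t \, d\lambda \leq d \int_{L_t} \rho_j \, d\sH^{2n-1} .
\end{equation}
By \eqref{eq:unfold},
\begin{equation} \label{eq:count}
\int_{\sX^\pi} \ell \, d\lambda \leq d \, \mass(C_\nu) .
\end{equation}
So almost every ray meets $L$ finitely often. At each crossing of $L^*$, the
value of $m$ drops by the sign of the crossing. On the last part of the ray $m$
is a constant $m_0$, and by Lemma~\ref{lem:rayzero} the function $\chi$ tends
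to $m_0$.

Suppose the ray ends by meeting $L$ at $q$ inside a collar of sign $\epsilon$.
Then $\epsilon$ is the sign of this meeting. There is no collar of the opposite
sign at $q$, for otherwise the ray could be continued. Hence $\chi = \epsilon$
near the end, and $m_0 = \epsilon$.

Conversely, suppose $m_0 \neq 0$. We show that the ray ends by meeting $L$. If
$z$ is the base point map, then $\norm{\partial_\xi z}^2 d\lambda \leq dV$.
Also, $\{ m \neq 0 \}$ has finite volume over compact subsets of
$\C^N \setminus \Sigma$. By \eqref{eq:rays} we may therefore assume that the
last part of the ray has finite length. Its base point then converges to some
$q \notin \Sigma$. Since $\chi \neq 0$ near the end, there is a $j$ with
$q \in \supp \rho_j$ such that the ray visits sets $P_t$, $t \in \sT_j$,
arbitrarily late. Once it stays over $V_j$ and no longer crosses $L^*$, it
cannot leave such a set, by Lemma~\ref{lem:plaques}. So $q$ lies in the closure
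of $P_t$ in $H_j$. If $q \in P_t$, then the ray ends at a point of
$X_L \setminus X_L^\pi$. The projection of this analytic set has zero
$\sH^{2n-1}$ measure, so almost no ray does that. Thus $q \in L$, and the
formula for $m(x)$ is proved.

In particular $\abs{m} \leq \ell$. The form $dV$ is the sum of the forms
$d\lambda$ for the $\binom{N}{n}$ coordinate projections, so \eqref{eq:count}
gives \eqref{eq:mass}.

Finally, extend $T$ and $C_\nu$ by zero across $\Sigma$. Cutting off near
$\Sigma$ shows that each is a limit in mass of normal currents, and hence is a
flat chain. The difference between the boundary of $T$ and $C_\nu$ is a flat
chain of dimension $2n-1$ supported in $\Sigma$. It vanishes because
$\sH^{2n-1}(\Sigma) = 0$, see \cite[4.1.20]{Federer}.
\end{proof}


\section{Hartogs-Bochner} \label{section:HB}

In the convex case we can show that $u$ vanishes near $M$, so that the function
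$F$ of \eqref{eq:F} is an extension of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:HB}]
By Proposition~\ref{prop:collars}, we may take all the collars $H_j$ with
interior in $D$. They all have sign $+1$. By the proof of Lemma~\ref{lem:chi},
the form $v$ vanishes over a neighborhood of $M$. Let $Q$ be the closed convex
hull of $\Sigma$ and of the base points of $\supp v$. Since $D$ is strongly
convex, $Q \cap \partial D = \Sigma$. Lemma~\ref{lem:vanish}, applied to affine
functions $\varphi$ that are negative on $Q$, shows that $u = 0$ over
$\C^N \setminus Q$.

Hence $F = \chi = f_j$ on the collars near $M$. The hypersurface $L^*$ lies
over $\partial D$, so $F$ is holomorphic on $Y_L$ for almost every $L$. This is
the required extension.

For $f=1$ we get $m = 1$ on $Y_L$. Let $E \subset \sX$ be the union of all the
other components over $D$. On $E$ both $\chi$ and $v$ vanish. Let $\beta$ be
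admissible over $\C^N \setminus \Sigma$, vanishing except over a compact set
$Q' \subset \C^N \setminus \Sigma$. Choose $\eta \in C_c^\infty(D)$ equal to
one near $Q \cap Q'$. The form $\eta \one_E \beta$ is admissible, and
\eqref{eq:dirichlet} gives $\int \one_E u \, \db\beta = 0$. By
Lemma~\ref{lem:vanish} we have $u = 0$ on $E$. Therefore $m = \one_{Y_L}$.

It remains to bound $F$. Let $a$ run through a countable dense subset of
$\{ \abs{a} > \sup_M \abs{f} \}$. The CR function $1/(f-a)$ also extends to
almost every $Y_L$, and by boundary uniqueness its extension is the reciprocal
of $F-a$. So $F$ omits all these values. By the open mapping theorem,
$\abs{F} \leq \sup_M \abs{f}$ on $Y_L$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BS}
B.~Berndtsson and N.~Sibony,
\emph{The $\bar\partial$-equation on a positive current},
Invent.\ Math.\ \textbf{147} (2002), 371--428.

\bibitem{Chirka}
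E.~M. Chirka,
\emph{Complex analytic sets},
Kluwer, Dordrecht, 1989.

\bibitem{Connes}
A.~Connes,
\emph{Sur la th\'eorie non commutative de l'int\'egration},
Alg\`ebres d'op\'erateurs, Lecture Notes in Math.\ 725, Springer, 1979.

\bibitem{Demailly}
J.-P. Demailly,
\emph{Complex analytic and differential geometry},
Institut Fourier, Grenoble, 2012.

\bibitem{Dolbeault}
P.~Dolbeault,
\emph{Boundaries of Levi-flat hypersurfaces: special hyperbolic points},
arXiv:1202.2547.

\bibitem{DTZ}
P.~Dolbeault, G.~Tomassini, and D.~Zaitsev,
\emph{On Levi-flat hypersurfaces with prescribed boundary},
Pure Appl.\ Math.\ Q.\ \textbf{6} (2010), 725--753.

\bibitem{Ehrenpreis}
L.~Ehrenpreis,
\emph{A new proof and an extension of Hartogs' theorem},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{67} (1961), 507--509.

\bibitem{FH}
H.~Fang and X.~Huang,
\emph{Flattening a non-degenerate CR singular point of real codimension two},
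Geom.\ Funct.\ Anal.\ \textbf{28} (2018), 289--333.

\bibitem{FHYZ}
H.~Fang, X.~Huang, W.~Yin, and Z.~Zhou,
\emph{Bounding smooth Levi-flat hypersurfaces in a Stein manifold},
arXiv:2409.08470.

\bibitem{Federer}
H.~Federer,
\emph{Geometric measure theory},
Springer, New York, 1969.

\bibitem{GHS}
M.~Gromov, G.~Henkin, and M.~Shubin,
\emph{Holomorphic $L^2$ functions on coverings of pseudoconvex manifolds},
Geom.\ Funct.\ Anal.\ \textbf{8} (1998), 552--585.

\bibitem{HT}
N.~Hanges and F.~Treves,
\emph{Propagation of holomorphic extendability of CR functions},
Math.\ Ann.\ \textbf{263} (1983), 157--177.

\bibitem{HL}
F.~R. Harvey and H.~B. Lawson, Jr.,
\emph{On boundaries of complex analytic varieties, I},
Ann.\ of Math.\ (2) \textbf{102} (1975), 223--290.

\bibitem{JP}
M.~Jarnicki and P.~Pflug,
\emph{Extension of holomorphic functions},
de Gruyter, Berlin, 2000.

\bibitem{Joricke}
B.~J\"oricke,
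\emph{Some remarks concerning holomorphically convex hulls and envelopes of
holomorphy},
Math.\ Z.\ \textbf{218} (1995), 143--157.

\bibitem{Kechris}
A.~S. Kechris,
\emph{Classical descriptive set theory},
Springer, New York, 1995.

\bibitem{King}
J.~R. King,
\emph{The currents defined by analytic varieties},
Acta Math.\ \textbf{127} (1971), 185--220.

\bibitem{LNR}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{Codimension two CR singular submanifolds and extensions of CR functions},
J.\ Geom.\ Anal.\ \textbf{27} (2017), arXiv:1604.02073.

\bibitem{LNR2}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{On the Levi-flat Plateau problem},
Complex Anal.\ Synerg.\ \textbf{6} (2020), arXiv:1809.01276.

\bibitem{NR}
T.~Napier and M.~Ramachandran,
\emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the
topology of K\"ahler manifolds},
J.\ Amer.\ Math.\ Soc.\ \textbf{11} (1998), 375--396.

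\bibitem{Plante}
J.~F. Plante,
\emph{Foliations with measure preserving holonomy},
Ann.\ of Math.\ (2) \textbf{102} (1975), 327--361.

\bibitem{Sarkis}
F.~Sarkis,
\emph{Probl\`eme de Plateau complexe feuillet\'e. Ph\'enom\`enes de
Hartogs-Severi et Bochner pour des feuilletages CR singuliers},
Bull.\ Soc.\ Math.\ France \textbf{133} (2005).

\bibitem{Stout}
E.~L. Stout,
\emph{Polynomial convexity},
Birkh\"auser, Boston, 2007.

\bibitem{Sullivan}
D.~Sullivan,
\emph{Cycles for the dynamical study of foliated manifolds and complex
manifolds},
Invent.\ Math.\ \textbf{36} (1976), 225--255.

\bibitem{Trepreau}
J.-M. Tr\'epreau,
\emph{Sur le prolongement holomorphe des fonctions C-R d\'efinies sur une
hypersurface r\'eelle de classe $C^2$ dans $\C^n$},
Invent.\ Math.\ \textbf{83} (1986), 583--592.

\end{thebibliography}

\end{document}
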